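\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fc}{\mathcal{W}^{c}}
\newcommand{\Fcs}{\mathcal{W}^{cs}}
\newcommand{\Fcu}{\mathcal{W}^{cu}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title{Compact Center Unstable Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D30, 57R30}
\keywords{Partially Hyperbolic Diffeomorphisms, Dynamical Coherence, Compact Leaves}

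\begin{abstract}
By a theorem of F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures, an invariant center unstable foliation of a partially hyperbolic diffeomorphism of a closed $3$-manifold has no compact leaves. It has been asked whether the same is true in every dimension. We show that it fails in every dimension greater than three. The counterexamples are dynamically coherent, have two dimensional center and fill $\mathcal{C}^1$ open sets. From dimension five on they can be taken absolutely partially hyperbolic, and there is also a five dimensional example whose center stable and center unstable foliations are real analytic.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Invariant Foliations.}

Much of what is known about the global structure of partially hyperbolic systems comes from applying foliation theory to the foliations that they preserve. Compact leaves are often the exceptional case in that theory, Novikov's theorem being the standard example. So one of the first things to decide about an invariant foliation is whether it can have any. This article treats that question for the center unstable foliation. We begin with the definitions.

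\begin{definition}\label{defph}
A $\mathcal{C}^1$ diffeomorphism $f$ of a closed connected Riemannian manifold $M$ is \emph{partially hyperbolic of type $(s,c,u)$} if there are an integer $N\geq1$ and a continuous $df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$, into bundles of positive dimensions $s,c,u$, such that
$$
\norm{df^Nv^s}<\norm{df^Nv^c}<\norm{df^Nv^u},\qquad \norm{df^Nv^s}<1<\norm{df^Nv^u}
$$
for all unit vectors $v^\sigma\in E^\sigma$ based at a common point. It is \emph{absolutely} partially hyperbolic if these inequalities hold for unit vectors with arbitrary base points.
\end{definition}

One can take $N=1$ after changing the metric \cite{Gou}, and both conditions are $\mathcal{C}^1$ open. We write $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. By a \emph{foliation} we mean a $\mathcal{C}^0$ foliation with $\mathcal{C}^1$ leaves tangent to a continuous bundle.

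\begin{definition}
A partially hyperbolic diffeomorphism is \emph{dynamically coherent} if it preserves a \emph{center stable} foliation $\Fcs$ tangent to $E^{cs}$ and a \emph{center unstable} foliation $\Fcu$ tangent to $E^{cu}$.
\end{definition}

Intersecting the two gives an invariant \emph{center} foliation $\Fc$ tangent to $E^c$. See \cite{HPS} and \cite{BW} for background.

\subsection{Main Result.}

Compact submanifolds tangent to $E^{cu}$ do exist, already on $\mathbb{T}^3$ \cite{RRU1}. In dimension three, however, they are an obstruction to dynamical coherence.

\begin{theorem}[F. Rodriguez Hertz, J. Rodriguez Hertz, R. Ures \cite{RRU2}]\label{dimthree}
Let $f$ be a partially hyperbolic diffeomorphism of a closed $3$-manifold. Then no $f$-invariant foliation tangent to $E^{cu}$ has a compact leaf.
\end{theorem}

In their survey with P. Carrasco \cite{CRRU}, these authors ask whether the result holds in any dimension. It does when $f$ has a uniformly compact center foliation \cite[Theorem 7.1]{BB}, and in general there are at most finitely many compact leaves, all of them periodic \cite{Ham2}. The problem was recently taken up on $\mathbb{T}^4$ by R. Ures and T. Yu \cite{UY}. We answer the question in the negative.

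\begin{main}
Let $c\geq2$ and $1\leq s\leq u$. There exist a real analytic diffeomorphism $f$ of a closed connected manifold and a $\mathcal{C}^1$ neighborhood $\mathcal{U}$ of $f$ such that every $g\in\mathcal{U}$ is partially hyperbolic of type $(s,c,u)$ and dynamically coherent, with a center unstable foliation that has exactly one compact leaf. Moreover:
\begin{enumerate}
\item If $u=s$, the center stable foliation of $g$ has a compact leaf too.
\item If $u>s$ or $c\geq s+2$, one can arrange that every $g\in\mathcal{U}$ is absolutely partially hyperbolic.
\end{enumerate}
\end{main}

Taking the type $(1,2,n-3)$ and using Theorem \ref{dimthree}, we obtain:

\begin{corollary}
There is a dynamically coherent diffeomorphism of some closed $n$-manifold with a compact center unstable leaf if and only if $n\geq4$. For $n\geq5$ it can be chosen absolutely partially hyperbolic.
\end{corollary}

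The examples are explicit. The manifold is the union of two copies of $X\times\R^s$, where $X$ is a torus bundle over the circle. The two zero sections are an attractor $L^+$ and a repeller $L^-$, on which $f$ acts by two different fiberwise automorphisms of $X$. These differ by the monodromy of $X$, so they are isotopic. This allows a direction which is strongly contracted on $L^-$ to be expanded on $L^+$. Because of that change of sign, the center unstable leaves issuing from $L^-$ accumulate on $L^+$ without ever reaching it.

\subsection{Regularity and Domination.}

One could hope to recover Theorem \ref{dimthree} by assuming that the foliations are smooth, or that the center is nearly neutral. Neither assumption is enough.

\begin{theorem}\label{analytic}
For every integer $r\geq1$ there is a real analytic, dynamically coherent, absolutely partially hyperbolic diffeomorphism $f$ of type $(1,r+2,1)$ with the following properties.
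\begin{enumerate}
\item The foliations $\Fcs,\Fcu,\Fc$ are real analytic, and the first two have compact leaves.
\item There are $\lambda>0$ and $0<\mu<\lambda/r$ such that, for every $\delta>0$ and all large $N$, the number $\frac1N\log\norm{df^Nv}$ is within $\delta$ of $-\lambda$, of $[-\mu,\mu]$, or of $\lambda$, for all unit vectors $v$ in $E^s$, $E^c$ or $E^u$ respectively.
\end{enumerate}
\end{theorem}

In particular $\Fc$ is $r$-normally hyperbolic, and $f$ is center bunched if $r\geq2$. Theorem \ref{analytic} also removes the restriction $s\leq u$, at the cost of a larger center.

\begin{corollary}
For all $s,u\geq1$ there is a dynamically coherent, absolutely partially hyperbolic diffeomorphism with $\dim E^s=s$, $\dim E^u=u$ and a compact center unstable leaf.
\end{corollary}

\begin{proof}
By the Main Theorem we may assume $s>u$. Take $f$ as in Theorem \ref{analytic} with $r=2$, and form the product of $u$ copies of $f^3$ and $s-u$ copies of $f^2$. Let $E^s$ be the sum of all the stable lines, $E^u$ the sum of the unstable lines of the first $u$ factors, and $E^c$ the sum of the remaining bundles. The exponents of $E^s,E^c,E^u$ lie in $[-3\lambda,-2\lambda]$, $[-3\mu,2\lambda]$ and $\{3\lambda\}$, which are disjoint. The product of the center unstable foliations is tangent to $E^{cu}$ and has a compact leaf. The product of the center stable foliations of the first $u$ factors with the whole of the other factors is tangent to $E^{cs}$.
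\end{proof}

\subsection{Closed Transversals.}

A codimension one foliation of a closed manifold with no compact leaves is \emph{taut}: every leaf meets a closed transversal. This is the form in which Theorem \ref{dimthree} is often used, and it too fails in higher dimensions.

\begin{theorem}\label{nontaut}
For all $c\geq2$ and $u\geq1$ there is a real analytic, dynamically coherent, partially hyperbolic diffeomorphism of type $(1,c,u)$ whose center unstable foliation has a compact leaf that meets no closed $\mathcal{C}^1$ transversal.
\end{theorem}

Section 2 constructs the manifold and the map, and proves the estimate on which the rest depends. The Main Theorem and Theorems \ref{analytic} and \ref{nontaut} are proved in Section 3. Section 4 collects some remarks and the cases that we do not treat. The Appendix verifies plaque expansivity, which is used only to pass from $f$ to its perturbations.

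\section{Gluing Torus Bundles}

Fix $c\geq2$ and $1\leq s\leq u$, and put $d=c+u-1$. Points of $\R^d$ are written
$$
p=(x,y,w)\in\R^s\times\R^{c-1}\times\R^{u-s}.
$$
When $u=s$, everything that refers to $w$ is to be omitted.

\subsection{Commuting Automorphisms.}

Let $\mathfrak{a}$ be the space of real diagonal $d\times d$ matrices with trace zero. The three blocks of $D\in\mathfrak{a}$ are denoted by $D_x,D_y,D_w$, and $\spec$ stands for the set of diagonal entries.

\begin{lemma}\label{units}
There are lattices $\Gamma\subset\R^d$ and $\Delta\subset\mathfrak{a}$ such that $e^D\Gamma=\Gamma$ for all $D\in\Delta$.
\end{lemma}

\begin{proof}
Take a totally real number field of degree $d$, and let $\Gamma$ be the image of its ring of integers under the $d$ real embeddings. Multiplication by the square of a unit preserves $\Gamma$ and is given by a positive diagonal matrix of determinant one. By Dirichlet's unit theorem, the logarithms of these matrices form a lattice in $\mathfrak{a}$.
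\end{proof}

To $D^+,D^-\in\mathfrak{a}$ and $\Lambda>0$ we associate six finite sets, which will be the exponents of the three bundles on the attractor and on the repeller:
\begin{equation}\label{exponents}
\begin{aligned}
\Sigma^s_+&=\{-\Lambda\}, &\quad \Sigma^c_+&=\{0\}\cup\spec D^+_y, &\quad \Sigma^u_+&=\spec D^+_x\cup\spec D^+_w,\\
\Sigma^s_-&=\spec D^-_x, & \Sigma^c_-&=\{0\}\cup\spec D^-_y, & \Sigma^u_-&=\{\Lambda\}\cup\spec D^-_w.
\end{aligned}
\end{equation}
Put $\Sigma^\sigma=\Sigma^\sigma_+\cup\Sigma^\sigma_-$. We write $A<B$ when $\max A<\min B$.

\begin{definition}
The triple $(D^+,D^-,\Lambda)$ is \emph{admissible} if $D^\pm\in\Delta$ and $\Sigma^s_\pm<\Sigma^c_\pm<\Sigma^u_\pm$ for each sign. It is \emph{strongly admissible} if moreover $\Sigma^s<\Sigma^c<\Sigma^u$.
\end{definition}

\begin{lemma}\label{admissible}
Admissible triples exist. Strongly admissible triples exist if $u>s$ or $c\geq s+2$.
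\end{lemma}

\begin{proof}
The inequalities that involve $\Lambda$ hold as soon as $\Lambda$ is large. The others define an open cone in $\mathfrak{a}\times\mathfrak{a}$, which meets the lattice $\Delta\times\Delta$ unless it is empty. To see that it is not empty, take the matrices with scalar blocks
$$
D^+=\Big(1,-\frac{u}{c-1},1\Big),\qquad
D^-=\begin{cases}\big(-(u+1),\,0,\,\frac{s(u+1)}{u-s}\big)&\text{if }u>s,\\[2pt]
\big(-1,\,\frac{s}{c-1}\big)&\text{if }u=s.\end{cases}
$$
They satisfy the inequalities for each sign separately. They satisfy the stronger ones if $u>s$, and also if $u=s<c-1$.
\end{proof}

From now on we fix an admissible triple. We choose $\kappa>0$ smaller than all the diagonal entries of $D_x^+$, $-D_x^-$ and $D^\pm_w$, and set
$$
K=D^+-D^-\in\Delta.
$$

\subsection{The Manifold and the Map.}

Let $\Pi$ be the group of diffeomorphisms of $\R^d\times\R$ generated by
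$$
(p,z)\mapsto(p+\gamma,z)\quad(\gamma\in\Gamma),\qquad \tau(p,z)=(e^Kp,z+1).
$$
The quotient $X=(\R^d\times\R)/\Pi$ is a torus bundle over the circle. Take two copies $\hM^+,\hM^-$ of $\R^d\times\R\times\R^s$, with coordinates $(p^\pm,z^\pm,a^\pm)$, and let $\Pi$ act on them fixing $a^\pm$. Put $\hL^\pm=\{a^\pm=0\}$. Outside these sets we use polar coordinates
$$
a^+=e^{-\Lambda t}\omega,\qquad a^-=e^{\Lambda t}\omega,\qquad t\in\R,\ \omega\in S^{s-1}.
$$
We identify a point of $\hM^+\setminus\hL^+$ with the point of $\hM^-\setminus\hL^-$ that has the same $t,\omega,y,w$ and satisfies
\begin{equation}\label{glue}
z^--z^+=t,\qquad x^--x^+=e^{z^+K_x+tD^+_x}\,\omega=e^{z^-K_x+tD^-_x}\,\omega .
\end{equation}
The last two expressions agree because $K+D^-=D^+$. The identification is an analytic diffeomorphism which commutes with $\Pi$. Call $\hM$ the resulting space, $\hW=\hM^+\cap\hM^-$ the overlap, and put
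$$
M=\hM/\Pi=M^+\cup M^-,\qquad M^\pm=X\times\R^s .
$$
The images of $\hL^\pm$ and $\hW$ in $M$ are denoted by $L^\pm$ and $W$.

The function $t$ extends continuously to $M$ with values $\pm\infty$ on $L^\pm$. It separates $L^+$ from $L^-$, so $M$ is Hausdorff. Each of the sets $\{\pm t\geq0\}$ is the product of $X$ with a closed ball. Hence $M$ is a closed connected analytic manifold of dimension $s+c+u$.

Define $F^\pm:\hM^\pm\to\hM^\pm$ by
$$
F^\pm(p^\pm,z^\pm,a^\pm)=(e^{D^\pm}p^\pm,\ z^\pm,\ e^{\mp\Lambda}a^\pm).
$$
These maps normalize $\Pi$, so they descend to $M^\pm$.

\begin{lemma}\label{map}
On $\hW$ we have $F^+=\tau\circ F^-$. Thus $F^+$ and $F^-$ induce an analytic diffeomorphism $f$ of $M$, and $t\circ f=t+1$.
\end{lemma}

\begin{proof}
Both maps fix $\omega$ and increase $t$ by one. Since $F^+$ fixes $z^+$ and multiplies $p^+$ by $e^{D^+}$, formula \eqref{glue} shows that it increases $z^-$ by one and multiplies $p^-$ by $e^{D^+}=e^Ke^{D^-}$.
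\end{proof}

Accordingly we regard $F^+$ and $F^-=\tau^{-1}F^+$ as two lifts of $f$ defined on all of $\hM$.

The forms $e^{-z^\pm K}dp^\pm$, $dz^\pm$, $da^\pm$ are $\Pi$-invariant and make up a coframe on $M^\pm$. In this coframe $df$ is the constant diagonal matrix
\begin{equation}\label{derivative}
\operatorname{diag}\big(e^{D^\pm},\,1,\,e^{\mp\Lambda}\big).
\end{equation}
Let $\rho^\pm$ be the metric on $M^\pm$ for which the coframe is orthonormal. We give $M$ a metric equal to $\rho^\pm$ near $L^\pm$, and lift it to $\hM$. It is comparable to $\rho^\pm$ on the compact set $\{\pm t\geq0\}$.

\subsection{Coordinates on the Overlap.}

Let $S=\R^s\cup\{\infty\}$ be the $s$-sphere. We extend $x^-$ and $x^+$ to maps $\hM\to S$ by setting $x^-=\infty$ on $\hL^+$ and $x^+=\infty$ on $\hL^-$. The functions $y,w$ are already defined on all of $\hM$.

\begin{lemma}\label{charts}
The map $\Phi^\pm=(x^+,x^-,y,w,z^\pm)$ is a homeomorphism from $\hM^\pm$ onto the open set given by $x^\pm\in\R^s$, $x^\mp\in S\setminus\{x^\pm\}$. Its restriction to $\hW$ is an analytic diffeomorphism onto its image.
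\end{lemma}

\begin{proof}
The matrix $D^+_x$ is positive definite and $D^-_x$ is negative definite. Hence the map $a^\pm\mapsto v=e^{tD_x^\pm}\omega$ is an analytic diffeomorphism of $\R^s\setminus\{0\}$, and $v\to\infty$ exactly when $t\to\pm\infty$, that is, when $a^\pm\to0$. It therefore extends to a homeomorphism $\R^s\to S\setminus\{0\}$. The claim follows from $x^\mp=x^\pm\pm e^{z^\pm K_x}v$.
\end{proof}

The next estimate controls the level sets of $x^\mp$ as they approach $L^\pm$. We write $\vartheta^\pm=e^{-z^\pm K_x}dx^\pm$ for the first block of the coframe.

\begin{lemma}\label{estimate}
There is $C>0$ with the following property. Fix a sign, and evaluate the forms below on a vector of $\ker dx^\mp$ based at a point of $\hW$ with $\pm t\geq0$. Then:
\begin{enumerate}
\item $|dt|+|d\omega|\leq C\,(|\vartheta^\pm|+|dz^\pm|)$.
\item $|da^\pm|\leq C\,|a^\pm|\,(|\vartheta^\pm|+|dz^\pm|)$.
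\item If moreover $dz^\mp=0$, then $|dz^\pm|\leq Ce^{-\kappa|t|}\,|\vartheta^\pm|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{glue} and using $dx^\mp=0$ gives
\begin{equation}\label{diff}
K_x\omega\,dz^\pm+D^\pm_x\omega\,dt+d\omega=\mp e^{-tD^\pm_x}\vartheta^\pm .
\end{equation}
For $\pm t\geq0$ we have $\|e^{-tD_x^\pm}\|\leq e^{-\kappa|t|}$. If $B$ is either of $D_x^+,D_x^-$ then $\langle B\omega,\omega\rangle\neq0$, so
$$
(dt,d\omega)\mapsto B\omega\,dt+d\omega
$$
is an isomorphism $\R\oplus T_\omega S^{s-1}\to\R^s$, with inverse bounded uniformly in $\omega$. Taking $B=D_x^\pm$ proves (1). Part (2) follows because $da^\pm=|a^\pm|(\mp\Lambda\omega\,dt+d\omega)$.

If $dz^\mp=0$ then $dz^\pm=\mp dt$. As $D^\pm\mp K=D^\mp$, the left side of \eqref{diff} becomes $D_x^\mp\omega\,dt+d\omega$. Taking $B=D_x^\mp$ proves (3).
\end{proof}

\subsection{Historical note.}

Gluing the basin of an attractor to the basin of a repeller so that their foliations become transverse is the method by which J. Franks and R. Williams built a non-transitive Anosov flow \cite{FW}. The closest predecessor of our construction is the example of \cite{RRU1}, in which the fiber directions change roles between the two ends of a north-south dynamics. A. Hammerlindl developed this idea into a general technique, which he calls bundle switching \cite{Ham1,Ham3}, and the three dimensional examples were classified in \cite{HP}. Those constructions yield compact submanifolds tangent to $E^{cu}$ but not invariant foliations containing them. In the incoherent example of \cite{RRU1} the direction that leaves $E^s$ is still contracted on the attractor, and nearby center curves merge with it. Finally, the coordinates $x^+,x^-$ are modeled on the two endpoints of a geodesic in hyperbolic space, as they appear for the geodesic flow along a foliation with hyperbolic leaves \cite{BGM}.

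\section{Proof of the Main Theorem.}

We first write down the splitting, then check the inequalities, and then integrate the bundles. On $\hW$ define
\begin{equation}\label{bundles}
\begin{aligned}
E^s&=\{dx^+=0,\ dy=0,\ dw=0,\ dz^+=0\},\\
E^c&=\{dx^+=0,\ dx^-=0,\ dw=0\},\\
E^u&=\{dx^-=0,\ dy=0,\ dz^-=0\}.
\end{aligned}
\end{equation}
On $\hL^\pm$, using the coordinates $(p^\pm,z^\pm,a^\pm)$, define
\begin{equation}\label{ends}
\begin{aligned}
\hL^+:&\quad E^s=\langle\partial_a\rangle, &\quad E^c&=\langle\partial_y,\partial_z\rangle, &\quad E^u&=\langle\partial_x,\partial_w\rangle,\\
\hL^-:&\quad E^s=\langle\partial_x\rangle, & E^c&=\langle\partial_y,\partial_z\rangle, & E^u&=\langle\partial_a,\partial_w\rangle.
\end{aligned}
\end{equation}

\begin{proposition}\label{splitting}
These formulas define a continuous $df$-invariant splitting of $TM$ into bundles of dimensions $s,c,u$. Moreover $E^{cs}=\ker dx^+\cap\ker dw$ on $\hM^+$, and $E^{cu}=\ker dx^-$ on $\hM^-$.
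\end{proposition}

\begin{proof}
The group $\Pi$ and the map $F^+$ act on each of $x^+,x^-,y,w,a^+,a^-$ separately by affine maps, and on $z^+,z^-$ by translations. So the bundles descend to $M$ and are invariant.

Consider a point of $\hW$. In the coordinates $\Phi^+$ we have $E^s=\langle\partial_{x^-}\rangle$ and $E^c=\langle\partial_y,\partial_{z^+}\rangle$. In the coordinates $\Phi^-$ we have $E^c=\langle\partial_y,\partial_{z^-}\rangle$ and $E^u=\langle\partial_{x^+},\partial_w\rangle$. This gives the dimensions and the formulas for $E^{cs}$ and $E^{cu}$. Since $dx^-$ is injective on $E^s$, the sum is direct. On $\hL^\pm$ the corresponding assertions are read from \eqref{ends}.

It remains to prove continuity at $L^\pm$. The dimensions being constant, it suffices to show that if unit vectors of $E^\sigma|W$ converge to a vector $v$ based on $L^\pm$, then $v\in E^\sigma$.

\emph{At $L^+$.} The bundle $E^s$ equals $\langle\partial_a\rangle$ on all of $M^+$. The other two lie in $\ker dx^-$, so $da^+(v)=0$ by Lemma \ref{estimate}(2). For $E^c$ we also have $\vartheta^+(v)=0$ and $dw(v)=0$, whence $v\in\langle\partial_y,\partial_z\rangle$. For $E^u$ we have $dy(v)=0$, and $dz^+(v)=0$ by Lemma \ref{estimate}(3), whence $v\in\langle\partial_x,\partial_w\rangle$.

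\emph{At $L^-$.} The bundle $E^u$ equals $\langle\partial_a,\partial_w\rangle$ on all of $M^-$. The other two lie in $\ker dx^+$, so $da^-(v)=0$. For $E^c$ we also have $\vartheta^-(v)=0$ and $dw(v)=0$, whence $v\in\langle\partial_y,\partial_z\rangle$. For $E^s$ we have $dy(v)=0$ and $dw(v)=0$, and $dz^-(v)=0$ by Lemma \ref{estimate}(3), whence $v\in\langle\partial_x\rangle$.
\end{proof}

\begin{proposition}\label{ph}
The map $f$ is partially hyperbolic with this splitting. For every $\delta>0$ there is $C_\delta$ such that all unit vectors $v\in E^\sigma$ and all $N\geq1$ satisfy
\begin{equation}\label{rates}
N(\min\Sigma^\sigma-\delta)-C_\delta\ \leq\ \log\norm{df^Nv}\ \leq\ N(\max\Sigma^\sigma+\delta)+C_\delta .
\end{equation}
In particular, if the triple is strongly admissible then $f$ is absolutely partially hyperbolic.
\end{proposition}

\begin{proof}
By \eqref{derivative} and \eqref{ends}, the logarithms of the singular values of $df|E^\sigma$ at a point of $L^\pm$ are the elements of $\Sigma^\sigma_\pm$. The splitting is continuous, so given $\delta$ there is $T>0$ such that
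$$
\min\Sigma^\sigma_\pm-\delta\leq\log\norm{df\,v}\leq\max\Sigma^\sigma_\pm+\delta
$$
for all unit $v\in E^\sigma$ based in $\{\pm t\geq T\}$. As $t\circ f=t+1$, an orbit visits $\{|t|<T\}$ at most $2T+1$ times. Adding along the orbit gives \eqref{rates}.

Now let $3\delta$ be the smallest of the four gaps in $\Sigma^s_\pm<\Sigma^c_\pm<\Sigma^u_\pm$. Vectors based at a common point visit the same regions at the same times. So for unit vectors $v^s,v^c,v^u$ at a common point, both
$$
\log\norm{df^Nv^c}-\log\norm{df^Nv^s}\qquad\text{and}\qquad\log\norm{df^Nv^u}-\log\norm{df^Nv^c}
$$
are at least $N\delta$ minus a constant. Finally $0\in\Sigma^c_\pm$, so $\max\Sigma^s\leq-3\delta$ and $\min\Sigma^u\geq3\delta$. By \eqref{rates}, a large iterate contracts $E^s$ and expands $E^u$.
\end{proof}

\begin{proposition}\label{foliations}
The connected components of the level sets of
$$
x^-,\qquad (x^+,w),\qquad (x^+,x^-,w)
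$$
project to $f$-invariant foliations $\Fcu,\Fcs,\Fc$ of $M$, tangent to $E^{cu},E^{cs},E^c$. The manifold $L^+$ is a leaf of $\Fcu$, and it is the only compact one. The manifold $L^-$ is a union of leaves of $\Fcs$, and is a single leaf if $u=s$.
\end{proposition}

\begin{proof}
By Lemma \ref{charts} the three maps are coordinate projections in the charts $\Phi^\pm$, which cover $\hM$. So they define $\mathcal{C}^0$ foliations. These are preserved by $\Pi$ and $F^+$, which act on $x^+,x^-,w$ by affine maps.

A level set of $x^-$ with finite value is an affine subspace of $\hM^-$, tangent to $E^{cu}$ by Proposition \ref{splitting}. The level set $\{x^-=\infty\}$ is $\hL^+$, which is tangent to $E^{cu}$ by \eqref{ends}. Likewise, a level set of $(x^+,w)$ is an affine subspace of $\hM^+$ or a level set of $w$ in $\hL^-$, and is tangent to $E^{cs}$ in both cases. The third foliation is the transverse intersection of the first two.

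Every leaf of $\Fcu$ other than $L^+$ lies in $M^-=X\times\R^s$ and is a union of fibers $\R^s$, so it is not compact.
\end{proof}

To pass from $f$ to a neighborhood of $f$ we use the following notion. Here $\F_\epsilon(q)$ is the ball of radius $\epsilon$ about $q$ inside its leaf.

\begin{definition}\label{defpe}
An $f$-invariant foliation $\F$ is \emph{plaque expansive} if there is $\epsilon>0$ with the following property. Whenever two sequences $(q_n),(q_n')$ satisfy
$$
q_{n+1}\in\F_\epsilon(fq_n),\qquad q'_{n+1}\in\F_\epsilon(fq'_n),\qquad \operatorname{dist}(q_n,q_n')<\epsilon\qquad\text{for all }n\in\mathbb{Z},
$$
the points $q_0$ and $q_0'$ lie in a common plaque.
\end{definition}

\begin{theorem}[{\cite[Theorem 7.1]{HPS}}]\label{hps}
Let $f$ be normally hyperbolic and plaque expansive at a foliation $\F$ of a closed manifold. Then every $g$ sufficiently $\mathcal{C}^1$ close to $f$ is normally hyperbolic at a $g$-invariant foliation $\F_g$, with stable and unstable normal bundles of the same dimensions as those of $f$, and there is a homeomorphism carrying the leaves of $\F$ onto the leaves of $\F_g$.
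\end{theorem}

One of the two normal bundles is allowed to be zero in this statement.

\begin{proposition}\label{pe}
The foliations $\Fcs$ and $\Fcu$ are plaque expansive.
\end{proposition}

The proof is in the Appendix.

\begin{proof}[Proof of the Main Theorem]
Choose the triple by Lemma \ref{admissible}, strongly admissible if $u>s$ or $c\geq s+2$. Propositions \ref{ph} and \ref{foliations} give all the assertions for $f$. Partial hyperbolicity, absolute or not, persists for $g$ near $f$.

The foliation $\Fcu$ is normally contracted and $\Fcs$ is normally expanded, so by Proposition \ref{pe} we may apply Theorem \ref{hps} to each. A dominated splitting is determined by the dimensions of its bundles, hence the resulting $g$-invariant foliations are tangent to $E^{cu}_g$ and $E^{cs}_g$. They are homeomorphic to $\Fcu$ and $\Fcs$, and so have the same number of compact leaves.
\end{proof}

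The other two theorems are variants of the same construction.

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $s=u=1$ and $c=r+2$. The open cone $\{D\in\mathfrak{a}:r\norm{D_y}<D_x\}$ contains the matrix with scalar blocks $(1,-\frac1{r+1})$, so it contains some $D^+\in\Delta$. Put
$$
D^-=-D^+,\qquad \Lambda=\lambda=D_x^+,\qquad\mu=\|D_y^+\|.
$$
Then $\Sigma^s=\{-\lambda\}$, $\Sigma^c\subset[-\mu,\mu]$ and $\Sigma^u=\{\lambda\}$. The triple is strongly admissible, and \eqref{rates} gives part (2). Since $\omega=\pm1$, the second equation of \eqref{glue} reads
$$
x^--x^+=\frac{e^{2\lambda z^+}}{a^+}=\frac{e^{2\lambda z^-}}{a^-}.
$$
Thus $\Phi^+$ and $\Phi^-$ are analytic diffeomorphisms when $S$ is regarded as the real projective line. Part (1) follows from Proposition \ref{foliations}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontaut}]
Let $s=1$. The half $M_1=\{a^+\geq0\}\cup\{a^-\geq0\}$ of $M$ is $f$-invariant and has boundary $L^+\cup L^-$. Let $M'$ be its double. Equivalently, $M'$ is obtained by replacing the factor $\omega$ in \eqref{glue} with $1$. So $M'$ is analytic, and $F^\pm$ induce an analytic diffeomorphism $f'$ of it as in Lemma \ref{map}.

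The splitting \eqref{ends} is invariant under the reflections $a^\pm\mapsto-a^\pm$. Hence the splitting on $M_1$ doubles to a continuous invariant splitting on $M'$, and the proof of Proposition \ref{ph} applies to $f'$ unchanged. The foliations double as well. Indeed, $L^+$ is saturated by $\Fcu$ and $L^-$ by $\Fcs$, and there we glue two of the half boxes provided by $\Phi^\pm$. Near the other boundary component, each foliation is the product of a foliation of $X$ with the $a$-direction. So $f'$ is dynamically coherent, and $L^+$ is a center unstable leaf.

Suppose that a closed transversal meets $L^+$. Take one of the open arcs into which $L^+$ cuts it, and lift this arc to $\hM^-$. Along the lift $dx^-$ never vanishes, so $x^-$ is monotone. But in $M'$ we have $x^--x^+=e^{z^+K_x+tD_x^+}$ on both sides of $L^+$, so $x^-$ tends to $+\infty$ at both ends of the arc. This is a contradiction.
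\end{proof}

\section{Concluding Remarks}

The holonomy of the compact leaf can be read from Proposition \ref{foliations}. It is the germ at $\infty\in S$ of the action of $\Pi=\pi_1(L^+)$ by the maps $x\mapsto e^{kK_x}x+\gamma_x$, where $k\in\mathbb{Z}$ and $\gamma_x$ is the first block of $\gamma\in\Gamma$. This action is faithful, because $K_x$ is positive definite and each coordinate is injective on $\Gamma$. The holonomy group is therefore solvable and not abelian.

When $s=1$, the pair $(t,\omega)$ defines a fibration of $M$ over the circle with connected fiber $X$. Lifting $f$ to the corresponding cyclic covers gives examples with any prescribed positive number of compact center unstable leaves. There cannot be infinitely many, by \cite{Ham2}. Nor can any example be transitive or volume preserving, since a compact center unstable leaf is periodic \cite{Ham2} and normally contracted.

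Two cases lie outside our construction. The first is that of a one dimensional center: we need one center direction $z$ along which to apply the monodromy, and at least one more, $y$, to make the trace of $D^+$ vanish. The second is absolute partial hyperbolicity in dimension four. For the type $(1,2,1)$ we have $D^+=(\alpha,-\alpha)$ and $D^-=(-\beta,\beta)$, and strong admissibility would require both $\alpha<\beta$ and $\beta<\alpha$. We make no claim about either case.

\section*{Appendix: Plaque Expansivity}

The foliations $\Fcs$ and $\Fcu$ need not be $\mathcal{C}^1$, so we check Definition \ref{defpe} directly. The number $\epsilon$ will be reduced finitely many times, in a way that depends only on $f$.

\begin{proof}[Proof of Proposition \ref{pe}]
Cover a compact fundamental domain of $\hM$ by finitely many small product boxes of the charts $\Phi^\pm$, and take their $\Pi$-translates. For small $\epsilon$, any two $\epsilon$-close points lie in one of these boxes. Hence two $\epsilon$-close points of $\hM$ with the same $(x^+,w)$ lie in a common center stable plaque, and two with the same $x^-$ lie in a common center unstable plaque.

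Let $(q_n),(q_n')$ be sequences as in Definition \ref{defpe} for $\Fcs$.

\emph{Claim:} Either both sequences lie in $L^-$, or both lie in $\{t\geq1\}$ for all large $n$.

The sets $L^-$ and $M^+=M\setminus L^-$ are invariant and saturated by $\Fcs$, so each sequence stays in one of them. In $W$ the leaves are tangent to $\ker dx^+$. By Lemma \ref{estimate}(1) with the minus sign, and by compactness of $\{0\leq t\leq2\}$, the function $m=\min(t,2)$ is uniformly Lipschitz along the leaves contained in $M^+$. So for small $\epsilon$, a sequence in $M^+$ satisfies
$$
m(q_{n+1})\geq m(fq_n)-\tfrac12\geq\min\big(m(q_n)+\tfrac12,\ \tfrac32\big),
$$
and eventually stays in $\{t\geq1\}$. The Claim follows once $\epsilon$ is less than the distance from $L^-$ to $\{t\geq1\}$.

Suppose that the second alternative holds. The map $F^+$ is Lipschitz, and distinct lifts of a point of $M$ are uniformly far apart. So for small $\epsilon$ we can choose lifts $\hat q_n,\hat q_n'$, $n\geq0$, that satisfy the conditions of Definition \ref{defpe} with $F^+$ in place of $f$. Since $(x^+,w)$ is constant on leaves,
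$$
(x^+,w)(\hat q_n)-(x^+,w)(\hat q'_n)=\operatorname{diag}\big(e^{nD_x^+},e^{nD_w^+}\big)\,\xi,
$$
where $\xi$ is the difference at $n=0$. The norm of this vector is at least $e^{\kappa n}|\xi|$.

On the other hand, for large $n$ the paths of length less than $\epsilon$ that join $F^+\hat q_n$ to $\hat q_{n+1}$, and $\hat q_n$ to $\hat q_n'$, stay in $\{t\geq0\}$. Their $\rho^+$-length is at most $C_1\epsilon\leq1$, with $C_1$ independent of $\epsilon$. As $F^+$ fixes $z^+$, we get $|z^+(\hat q_n)|\leq C_1\epsilon n+O(1)$, and therefore
$$
|p^+(\hat q_n)-p^+(\hat q_n')|\leq e^{\norm{K}(|z^+(\hat q_n)|+1)}=O\big(e^{C_1\norm{K}\epsilon n}\big).
$$
If $C_1\norm{K}\epsilon<\kappa$ this forces $\xi=0$, so $q_0$ and $q_0'$ lie in a common plaque.

If both sequences lie in $L^-$, then $x^+=\infty$ at all their lifts. We repeat the argument with $F^-$, $z^-$ and $\rho^-$. Since $D_w^->\kappa$, it gives $w(\hat q_0)=w(\hat q'_0)$. This finishes the proof for $\Fcs$.

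For $\Fcu$ we exchange the signs and reverse time. The sequences satisfy $q_{n-1}\in\Fcu_{C_2\epsilon}(f^{-1}q_n)$, where $C_2=\sup\|df^{-1}\|$, and likewise for $(q_n')$. In $W$ the leaves are tangent to $\ker dx^-$, so by Lemma \ref{estimate}(1) with the plus sign, $\min(-t,2)$ is uniformly Lipschitz along the leaves contained in $M^-$. As in the Claim, either both sequences lie in $L^+$, or $q_{-n}$ and $q'_{-n}$ lie in $\{t\leq-1\}$ for all large $n$. In the first case $x^-=\infty$ at all their lifts. In the second we lift them using $F^-$, which fixes $z^-$. Since $-D_x^->\kappa$, the same estimates give
$$
e^{\kappa n}\,|x^-(\hat q_0)-x^-(\hat q_0')|\leq|x^-(\hat q_{-n})-x^-(\hat q'_{-n})|=O\big(e^{C_3\epsilon n}\big),
$$
with $C_3$ independent of $\epsilon$. For small $\epsilon$ we conclude that $x^-(\hat q_0)=x^-(\hat q_0')$, as required.
\end{proof}

\end{document}
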